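\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\EL}{\ensuremath{\mathcal{EL}}}
\newcommand{\AC}{\ensuremath{\mathrm{AC}^0}}
\newcommand{\NL}{\ensuremath{\mathrm{NL}}}
\newcommand{\PT}{\textnormal{\textsc{PTime}}}
\newcommand{\eval}{\textnormal{\textsc{eval}}}
\newcommand{\PS}{\textnormal{\textsc{ps}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
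\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\goal}{\mathsf{goal}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\title{A Short Proof of the Complexity and Rewritability Trichotomy for
Ontology-Mediated Queries in \EL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lutz and Sabellek showed that an ontology-mediated query built from an
\EL{} ontology and a conjunctive query has one of three data
complexities, \AC, \NL-complete or \PT-complete, and that the first two
correspond to rewritability into first-order logic and into linear
Datalog. We give a short, self-contained proof of this theorem, together
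with its characterizations by depth and pathwidth. The proof compares
pieces of data by the effect that they have on the query. Up to this
comparison there are finitely many pieces, and this one fact yields both
hardness results and both rewritings. Boolean and disconnected queries
need no separate treatment. The proof also covers unions of conjunctive
queries, as Lutz and Sabellek conjectured to be possible.
\end{abstract}

\section{Introduction}

An \emph{ontology-mediated query (OMQ)} asks for the answers to a
database query that follow from the data together with an ontology. For
a fixed OMQ, one would like to know
\begin{enumerate}
\item its \emph{data complexity}, the cost of evaluating it as a
  function of the data, and
\item its \emph{rewritability} into a language that needs no ontology,
  such as first-order logic (FO) or linear Datalog.
\end{enumerate}
For expressive description logics, these questions lead to the
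classification of constraint satisfaction problems (CSPs)~\cite{BCLW14}.
For the description logic \EL, they were settled by Lutz and Sabellek,
first for atomic queries~\cite{LS17} and then for conjunctive queries
(CQs)~\cite{LS19}; see also~\cite{Sab19}. The aim of this paper is to
give a simple proof of their classification. We state it for unions of
CQs (UCQs), an extension that is conjectured in the conclusion
of~\cite{LS19}. Depth and pathwidth are defined in
Section~\ref{sec:prelim}, and completeness refers to FO reductions.

\begin{theorem}\label{thm:main}
Every OMQ $Q$ from $(\EL,\mathrm{UCQ})$ satisfies exactly one of the
following.
\begin{enumerate}
\item $Q$ has bounded depth, is FO-rewritable, and can be evaluated
  in \AC.
\item $Q$ has unbounded depth and bounded pathwidth, is rewritable into
  linear Datalog but not into FO, and is \NL-complete.
\item $Q$ has unbounded pathwidth, is not rewritable into linear
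  Datalog, and is \PT-complete.
\end{enumerate}
\end{theorem}

The following example shows the three cases and also the main obstacle
in the hardness proofs.

\begin{example}\label{ex:intro}
Let the data use the symbols $r,s,A,M$ and let
$q=\exists x\,(A(x)\wedge M(x))$. With the ontology
$\{\exists r.A\sqsubseteq A\}$, the query $q$ is \NL-complete. With
$\{\exists r.A\sqcap\exists s.A\sqsubseteq A\}$ it is \PT-complete, since
$r$ and $s$ can serve as the input wires of an AND gate. With either
ontology, $\exists x\,A(x)$ is FO-rewritable. Now keep the second
ontology and consider
$q\vee\exists xyz\,(r(x,z)\wedge s(y,z))$. This query is still
\PT-complete, but the obvious reduction fails: the new disjunct becomes
true as soon as one gate is used both as a left and as a right input.
\end{example}

The proof in~\cite{LS19}, the only one for CQs that we know of, builds
its gadgets from sets of entailed concept names. Such sets do not see
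matches of the query, so unintended matches have to be excluded
afterwards. This takes treeifications of the query, two extensions of the
ontology, and a case analysis for each of the two reductions. The gadget
for \PT-hardness comes from a Ramsey-type lemma on colored binary trees.
The linear Datalog rewriting goes through two-way alternating automata,
the FO case relies on~\cite{BHLW16}, and disconnected queries are handled
in a further step.

We work instead with a Myhill--Nerode preorder: one piece of data is
below another if replacing the first by the second never destroys an
answer. This preorder accounts for all matches by definition, and it has
finitely many classes. We use the classes to color the individuals of
minimal witnesses for $Q$, which are essentially trees. Everything then
depends on whether a color can reappear below itself once, or twice in
incomparable positions. If it cannot, counting colors bounds the depth or
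the pathwidth, respectively. If it can, an idempotent power of the
repeated part gives a gate with one or two inputs, and a single reduction
proves \NL-hardness and \PT-hardness. Unintended matches are dealt with
once, by showing that a query cannot tell whether two identical long
wires end in the same piece or in two copies of it. Finally, the classes
are the relations of the linear Datalog rewriting.

Several ingredients come from earlier work. Minimal pseudo tree-shaped
witnesses and bounded depth are from~\cite{BHLW16}. From~\cite{LS19} we
take the choice of hard problems and the layout of the reductions, the
idea of coloring an individual by what lies both below and above it, the
use of a least fixed point as the value `false', and the path
decomposition of trees. The requirement there that the inputs of a gate
have equal ancestor paths is a precursor of our long wires. Congruences
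of finite index on graphs with ports are classical~\cite{Cou90}, and
related finiteness arguments produce Datalog programs
in~\cite{GPW08,BKR21}. The link between linear Datalog and pathwidth is
due to Dalmau~\cite{Dal05}. Our counting of colors is the familiar
argument for non-expansive grammars~\cite{GS68}. We use no result
of~\cite{LS17,LS19,BHLW16}. Two further theorems of~\cite{LS19} are not
reproved here, namely that deciding the three cases is
\textsc{ExpTime}-complete and that the width of linear Datalog rewritings
has no constant bound.

Section~\ref{sec:prelim} fixes notation and introduces the preorder.
Section~\ref{sec:ac0} separates \AC{} from \NL{} and contains the
reduction. Section~\ref{sec:nl} separates \NL{} from \PT{} and completes
the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We recall the standard notions, see~\cite{BHLS17} for background, and
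then prove three basic lemmas.

\head{TBoxes and ABoxes.}
\EL-concepts are formed from $\top$ and concept names using $C\sqcap D$
and $\exists r.C$, where $r$ is a role name. A \emph{TBox} is a finite
set of inclusions $C\sqsubseteq D$. By introducing fresh concept names,
which changes no answers, we may assume that all inclusions have one of
the forms
\[
\top\sqsubseteq A,\qquad B_1\sqcap B_2\sqsubseteq A,\qquad
A\sqsubseteq\exists r.B,\qquad \exists r.B\sqsubseteq A
\]
with $A,B,B_1,B_2$ concept names~\cite{BBL05}. An \emph{ABox} $\cA$ is a
finite set of assertions $A(a)$ and $r(a,b)$, and $\ind(\cA)$ is the set
of individuals that occur in it. We view $r(a,b)$ as an edge from $a$ to
$b$. Connectedness ignores the direction of edges. An ABox is
\emph{tree-shaped} if its edges form a tree that is directed away from
the root and has no parallel edges. A \emph{homomorphism} between ABoxes
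is a map on individuals that preserves assertions.

\head{Ontology-mediated queries.}
An OMQ from $(\EL,\mathrm{UCQ})$ is a triple $Q=(\cT,\Sigma,q)$, where
$\cT$ is a TBox, $\Sigma$ is a finite set of concept and role names, and
$q$ is a disjunction of CQs with the same answer variables. We write
$\cA\models Q(\ba)$ if $\cA$ is non-empty, $\ba$ is a tuple from
$\ind(\cA)$, and $q(\ba)$ holds in all models of $\cA$ and $\cT$. The
problem $\eval(Q)$ is to decide this for a given ABox $\cA$ over $\Sigma$
and tuple $\ba$.

\emph{From now on $Q$ is fixed, and all ABoxes use only symbols from
$\Sigma$.} Let $n_0$ be the largest number of variables in a disjunct of
$q$, and put $n=2n_0$. As every variable occurs in an atom, the number
$|q|$ of symbols in $q$, brackets and commas included, is at least
$3n_0$. This is all that we use about $|q|$.

\head{Rewritability.}
A \emph{rewriting} of $Q$ is an FO formula, possibly with equality, or a
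Datalog program that has the same answers as $Q$ on all ABoxes. The
relations defined by a program are its \emph{IDB relations}. One of them,
$\goal$, holds the answers. The program is \emph{linear} if each rule
body has at most one IDB atom, and its \emph{width} is the largest arity
of an IDB relation other than $\goal$. As in~\cite{LS19}, a body atom
$\top(x)$ says that $x$ is an individual; it abbreviates one rule for
each way in which $x$ can occur in an assertion. FO formulas can be
evaluated in \AC{} and linear Datalog programs in \NL. Since parity is
not in \AC~\cite{FSS84}, no \NL-hard problem is.

\head{Pathwidth.}
A \emph{path decomposition} of an ABox is a sequence of sets of its
individuals, called \emph{bags}, such that each assertion lies within
some bag and the bags that contain a given individual are consecutive.
The ABox has \emph{pathwidth} at most $k$ if there is such a sequence
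with bags of size at most $k+1$. The OMQ $Q$ has pathwidth at most $k$ if
whenever $\cA\models Q(\ba)$, there is an ABox $\cA'\models Q(\ba)$ of
pathwidth at most $k$ with a homomorphism to $\cA$ that fixes $\ba$. It
has \emph{bounded pathwidth} if this holds for some $k$.

\head{Types and patterns.}
Let $N$ be the set of concept names in $Q$. A \emph{type} is a subset of
$N$ that is closed under consequence with respect to $\cT$. We need
universal models only for a single individual~\cite{LW10,BHLS17}: for
each type $t$ there is a model $\cU_t$ of $\cT$ with a \emph{root}
element such that the names from $N$ that hold at the root are exactly
those in $t$, and whenever an element $d$ of a model $\cI$ of $\cT$
satisfies all names in $t$, some homomorphism $\cU_t\to\cI$ sends the
root to $d$.

A \emph{labeling} $\lambda$ assigns a type to every individual name. It
is \emph{valid} for $\cA$ if $A\in\lambda(a)$ holds whenever
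$A(a)\in\cA$, and whenever $r(a,b)\in\cA$, $B\in\lambda(b)$ and
$\exists r.B\sqsubseteq A\in\cT$. Applying these two conditions in
rounds, and closing under consequence, computes the least valid labeling
$\tp_\cA$ in polynomial time. The \emph{unraveling} of $\cA$ at $a$ is
the tree of all directed paths that start at $a$, where each path carries
the concept assertions of its last individual. The label of $a$ after $j$
rounds depends only on the first $j$ levels of this tree. Therefore:
\begin{itemize}
\item[(U)] $\tp_\cA(a)$ is determined by the unraveling at $a$, and it is
  the type of the root in a finite initial part of that unraveling.
\end{itemize}

Let $\cI(\cA,\lambda)$ consist of disjoint copies of $\cU_{\lambda(a)}$
with root $a$, for $a\in\ind(\cA)$, together with the edges of $\cA$. A
\emph{pattern} is a triple $(\cP,\mu,\bp)$, where $\cP$ is an ABox with
at most $n$ individuals, $\mu$ is a labeling, $\bp$ is a tuple from
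$\ind(\cP)$, and $\cI(\cP,\mu)\models q(\bp)$. It \emph{occurs} in
$(\cA,\lambda,\ba)$ if there is a homomorphism $\varphi\colon\cP\to\cA$
with $\varphi(\bp)=\ba$ and $\mu(x)\subseteq\lambda(\varphi(x))$ for all
$x\in\ind(\cP)$.

\begin{lemma}\label{lem:pattern}
The following are equivalent:
\begin{enumerate}[(i)]
\item $\cA\models Q(\ba)$;
\item $(\cP,\tp_\cA,\ba)$ is a pattern for some $\cP\subseteq\cA$ with at
  most $n_0$ connected components;
\item some pattern occurs in $(\cA,\tp_\cA,\ba)$;
\item for every labeling $\lambda$ that is valid for $\cA$, some pattern
  occurs in $(\cA,\lambda,\ba)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i)$\Rightarrow$(ii). The interpretation $\cI(\cA,\tp_\cA)$ is a model of
$\cA$ and $\cT$. Indeed, the added edges could only violate inclusions
$\exists r.B\sqsubseteq A$, and validity rules this out. So it contains a
match of $q(\ba)$, and this match meets the copies attached to at most
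$n_0$ individuals. Let $\cP$ consist of the edges of $\cA$ between these
individuals and, for each of them, one assertion in which it occurs.

(ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(iv) holds
because $\tp_\cA$ is least.

(iv)$\Rightarrow$(i). Given a model $\cI$ of $\cA$ and $\cT$, label each
individual with the names that it satisfies in $\cI$. This labeling is
valid. By the property of the models $\cU_t$, an occurrence of
$(\cP,\mu,\bp)$ extends to a homomorphism $\cI(\cP,\mu)\to\cI$. Hence
$\cI\models q(\ba)$.
\end{proof}

By (ii), $\eval(Q)$ is in \PT. Valid labelings can be pulled back along
homomorphisms, so by (iv) homomorphisms preserve answers to $Q$.

\head{Minimal witnesses.}
An ABox is \emph{pseudo tree-shaped} with \emph{core} $K$ if it is the
union of its restriction to $K$ and of pairwise disjoint tree-shaped
ABoxes, each of which meets $K$ exactly in its root. Its \emph{depth} is
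the largest depth of these trees. A \emph{minimal witness} is a pair
$(\cW,\ba)$ such that $\cW$ is pseudo tree-shaped with a core of size at
most $|q|$ that contains $\ba$, and $\ba$ is an answer to $Q$ on $\cW$
but on no proper subset of $\cW$. Let $\cM_Q$ be the set of minimal
witnesses. We say that $Q$ has \emph{bounded depth} if the depths in
$\cM_Q$ are bounded.

\begin{lemma}\label{lem:witness}
If $\cA\models Q(\ba)$, then there is a $(\cW,\ba)\in\cM_Q$ with a
homomorphism $\cW\to\cA$ that fixes $\ba$.
\end{lemma}
\begin{proof}
Take $\cP\subseteq\cA$ as in Lemma~\ref{lem:pattern}(ii). Attach to each
$a\in\ind(\cP)$ a fresh copy of the finite tree given by~(U). The result
maps to $\cA$ and still contains the pattern, so it has $\ba$ as an
answer. Let $\cW$ be a minimal subset with this answer. Some subtrees may
have been cut off from the core $\ind(\cP)$ and now form components of
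their own. By Lemma~\ref{lem:pattern}(ii) and minimality, $\cW$ has at
most $n_0$ components, since a component that the pattern misses could be
deleted. Adding the roots of the cut-off trees to the core thus gives a
core of size at most $n+n_0\le|q|$.
\end{proof}

\head{Pieces and contexts.}
A \emph{piece} $(\cS,\bb)$ is an ABox $\cS$ with a tuple $\bb$ of
distinct individual names, its \emph{ports}. Ports need not occur in
$\cS$. The other individuals of $\cS$ are \emph{inner}. We identify
pieces that differ by a renaming and often omit $\bb$. A \emph{context}
$(\cC,\ba)$ is any ABox with a tuple of individual names, and $\cC[\cS]$
is the union of $\cC$ with a copy of $\cS$ whose inner individuals are
fresh. For pieces with the same ports, put
\[
\cS\preceq\cS'\quad\text{if}\quad
\cC[\cS]\models Q(\ba)\text{ implies }\cC[\cS']\models Q(\ba)
\text{ for all contexts }(\cC,\ba).
\]
This is a preorder. We write $\equiv$ for the associated equivalence and
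call its equivalence classes just \emph{classes}. Three properties will
be used.
\begin{itemize}
\item[(P1)] If $(\cS,\bb)\preceq(\cS',\bb)$ and neither $\cD$ nor $\bc$
  contains an inner individual of $\cS$ or $\cS'$, then
  $(\cS\cup\cD,\bc)\preceq(\cS'\cup\cD,\bc)$.
\item[(P2)] If a homomorphism $\cS\to\cS'$ fixes the ports that occur in
  $\cS$, then $\cS\preceq\cS'$.
\item[(P3)] If $\cS_1,\dots,\cS_m\preceq\cS$ share only their ports,
  then $\cS_1\cup\dots\cup\cS_m\preceq\cS$.
\end{itemize}
For (P1), make $\cD$ part of the context. (P2) holds because
homomorphisms preserve answers. For (P3), replace each $\cS_i$ with a
copy of $\cS$ by (P1), and map all copies onto one by (P2).

\begin{lemma}\label{lem:finite}
For each number of ports, there are finitely many classes.
\end{lemma}
\begin{proof}
We may assume that all patterns use individuals from a fixed set $X$ of
size $n$. Let $\lambda$ be valid for a piece $\cS$. The \emph{trace} of
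$\lambda$ records the types of the ports and all triples $(\cP',\mu,\pi)$
with the following property: $\cP'$ is an ABox over $X$, $\mu$ assigns
types to $X$, and $\pi$ is a partial map from $\ind(\cP')$ to the ports
that extends to a homomorphism $\psi\colon\cP'\to\cS$ with
$\mu(x)\subseteq\lambda(\psi(x))$ for all $x\in\ind(\cP')$. There are
finitely many traces. It thus suffices to show that $\cS\equiv\cS'$
whenever the valid labelings of $\cS$ and of $\cS'$ have the same set of
traces.

Let $\cC[\cS]\not\models Q(\ba)$. By Lemma~\ref{lem:pattern}, there is a
valid $\lambda$ such that no pattern occurs in $(\cC[\cS],\lambda,\ba)$.
Choose $\lambda'$ valid for $\cS'$ with the same trace. The two labelings
agree on the ports, so we may assume that they differ only on inner
individuals of $\cS'$. Then $\lambda'$ is valid for $\cC[\cS']$.

Suppose that a pattern $(\cP,\mu,\bp)$ occurs in
$(\cC[\cS'],\lambda',\ba)$ via $\varphi$. Let $\cP'$ be the set of
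assertions that $\varphi$ sends into $\cS'$, and let $\pi$ be the
restriction of $\varphi$ to those individuals of $\cP'$ that it sends to
ports. As the traces are equal, $\pi$ extends to a homomorphism
$\psi\colon\cP'\to\cS$ as above. The individuals of $\cP'$ outside the
domain of $\pi$ appear neither in $\cP\setminus\cP'$ nor in $\bp$. Using
$\psi$ on $\cP'$ and $\varphi$ elsewhere therefore gives an occurrence in
$(\cC[\cS],\lambda,\ba)$, a contradiction. Hence
$\cC[\cS']\not\models Q(\ba)$, and the converse is symmetric.
\end{proof}

\section{\AC{} versus \NL}\label{sec:ac0}

We establish the first of two dichotomies. The hardness proof is given
for gates with one or two inputs, so that it also serves the second.

\begin{theorem}\label{thm:ac0}
The following are equivalent:
\begin{enumerate}[(i)]
\item $Q$ has bounded depth;
\item $Q$ is FO-rewritable;
\item $\eval(Q)$ is in \AC.
\end{enumerate}
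If they fail, then $\eval(Q)$ is \NL-hard under FO reductions.
\end{theorem}

For (i)$\Rightarrow$(ii), observe that no individual of a minimal witness
has two non-core $r$-successors with isomorphic subtrees. Otherwise the
witness would map homomorphically to the proper subset in which one of
them is deleted. By induction on the depth, minimal witnesses contain
only finitely many subtrees of each depth, up to isomorphism. So (i)
implies that $\cM_Q$ is finite up to isomorphism. By
Lemma~\ref{lem:witness}, the disjunction of its members, read as CQs with
equality, is a rewriting of $Q$. The implication (ii)$\Rightarrow$(iii)
is standard. It remains to show that unbounded depth implies
\NL-hardness, which also gives (iii)$\Rightarrow$(i).

Let $(\cW,\ba)\in\cM_Q$ and let $b$ be a non-core individual. We write
$\cW^b$ for the subtree rooted at $b$, including the concept assertions
on $b$, and view it as a piece with port $b$. Put
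$\cW_b=\cW\setminus\cW^b$.

\begin{definition}\label{def:rep}
The \emph{color} of $b$ is the pair that consists of the class of $\cW^b$
and the set of classes of those one-port pieces $\cS$ that satisfy
$\cW_b[\cS]\models Q(\ba)$ when attached at $b$. For $k\in\{1,2\}$, we
say that $Q$ has a \emph{$k$-repetition} if in some minimal witness, a
non-core individual $b$ has $k$ proper descendants $c_1,\dots,c_k$ of the
same color as $b$, none of which lies below another.
\end{definition}

By Lemma~\ref{lem:finite}, the number $L$ of colors is finite and
independent of the witness. A witness of depth greater than $L$ repeats a
color on some branch. Thus unbounded depth implies a $1$-repetition.

We next turn a $k$-repetition into an AND gate with $k$ inputs. For the
rest of this section, all pieces have one port. A \emph{gadget} $g$ is a
tree-shaped ABox in which some leaves other than the root are marked as
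\emph{holes}. By attaching fresh copies of pieces at the holes we obtain
the piece $g[\cS_1,\dots,\cS_k]$, whose port is the root of $g$. By (P1),
this operation is monotone in each argument. In particular, a gadget with
one hole acts on the finite set of classes. We write $e\circ g$ for the
gadget obtained by attaching $g$ at the hole of $e$.

\begin{lemma}\label{lem:gate}
If $Q$ has a $k$-repetition, then there are a context $(\cC,\ba)$ with
$\ba$ and the port in $\ind(\cC)$, pieces $\zero$ and $\one$, a gadget
$h$ with one hole, and a gadget $\gamma$ with $k$ holes such that
\begin{enumerate}
\item $\cC[\one]\models Q(\ba)$ and $\cC[\zero]\not\models Q(\ba)$;
\item $\zero\preceq\one$, and the ABox $\zero$ contains a copy of the
  ABox $\one$;
\item $h[\one]\equiv\one$, $h[\zero]\equiv\zero$, and the hole of $h$ has
  depth at least $n$;
\item $\gamma[\one,\dots,\one]\equiv\one$, and if one argument is changed
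  to $\zero$, the result is equivalent to $\zero$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\cW,\ba,b,c_1,\dots,c_k$ as in Definition~\ref{def:rep}. Put
$\cC=\cW_b$ and $\one=\cW^{c_1}$. Since $\one\equiv\cW^b$, we have
$\cC[\one]\models Q(\ba)$. Let $\cZ$ be the ABox $\cW^{c_1}$ with a new
port that does not occur in it. Then $\cC[\cZ]$ is a copy of
$\cW_b\cup\cW^{c_1}$. This subset of $\cW$ lacks the edge into $c_1$, so
$\cC[\cZ]\not\models Q(\ba)$ by minimality.

Call a gadget $e$ with one hole \emph{neutral} if $e[\one]\equiv\one$
and, for all pieces $\cS$,
\[
\cC[e[\cS]]\models Q(\ba)\quad\text{iff}\quad\cC[\cS]\models Q(\ba).
\]
Compositions of neutral gadgets are neutral. Let $g$ be the gadget
$\cW^b\setminus\bigcup_i\cW^{c_i}$ with holes $c_1,\dots,c_k$, and let
$e_i$ be $g$ with $\one$ attached at all holes except the $i$-th. Each
$e_i$ is neutral. Indeed, the first components of the colors give
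$e_i[\one]\equiv\cW^b\equiv\one$. They also show that $\cC[e_i[\cS]]$ has
the answer $\ba$ iff $\cW_{c_i}[\cS]$ does. By the second components,
this is the case iff $\cW_b[\cS]$ does.

A map on a finite set has arbitrarily large idempotent powers. Choose
$p\ge n$ such that $e_1^p$ acts idempotently on the classes, and put
\[
h=e_1^{p},\qquad \gamma=e_1^{2p-1}\circ g,\qquad
f_i=e_1^{2p-1}\circ e_i .
\]
The gadgets $h$ and $f_i$ are neutral, and $f_i$ is $\gamma$ with $\one$
attached at all holes except the $i$-th. By idempotence, $f_1=h\circ h$
acts like $h$, and $h\circ f_k$ acts like $f_k$.

Both $\one$ and $f_k[\cZ]$ contain a copy of $\cW^{c_1}$. So (P2) gives
$\cZ\preceq\one$ and $\cZ\preceq f_k[\cZ]$. By monotonicity and
Lemma~\ref{lem:finite}, the chain
$\cZ\preceq f_k[\cZ]\preceq f_k^2[\cZ]\preceq\cdots$ reaches a piece
$\zero=f_k^j[\cZ]$ with $f_k[\zero]\equiv\zero$. Neutrality of $f_k$
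yields $\cC[\zero]\not\models Q(\ba)$ and
$\zero\preceq f_k^j[\one]\equiv\one$. As $\zero$ contains $\cZ$,
Points~1 and~2 hold. Finally,
\[
h[\zero]\equiv h[f_k[\zero]]\equiv f_k[\zero]\equiv\zero,
\]
and hence also $f_1[\zero]\equiv\zero$. Together with the neutrality of
$h$ and $f_1$, this gives Points~3 and~4.
\end{proof}

The preorder lets us evaluate trees of gadgets. In a circuit, however,
one value may feed several gates, and Example~\ref{ex:intro} shows that a
query can notice this. It cannot if every use of the value passes through
a copy of $h$.

\begin{lemma}\label{lem:share}
Let $h$ be a gadget with a single hole, of depth at least $n$, let $\cS$
be a piece, and let $\ba$ be a tuple from an ABox $\cD$. Obtain $\cA'$ by
attaching $m\ge1$ fresh copies of $h[\cS]$ at individuals of $\cD$.
Obtain $\cA$ from $\cA'$ by identifying the $m$ copies of $\cS$, ports
included. Then $\cA\models Q(\ba)$ iff $\cA'\models Q(\ba)$.
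\end{lemma}
\begin{proof}
The identification is a homomorphism $\cA'\to\cA$, which proves the `if'
direction. It does not change the unraveling at any individual, so by (U)
it preserves types.

Now let $\cA\models Q(\ba)$ and take $\cP\subseteq\cA$ as in
Lemma~\ref{lem:pattern}(ii). We map each connected component $\cP_0$ of
$\cP$ to $\cA'$, preserving types and fixing $\ba$. If $\cP_0$ avoids the
shared copy of $\cS$ and its port, then $\cP_0$ is also a subset of
$\cA'$. Otherwise it avoids $\ind(\cD)$, because it has at most $n$
individuals and every path from $\cS$ to $\cD$ traverses a whole copy of
$h$. In this case we send each individual of $\cP_0$ to its counterpart
in the first copy of $h[\cS]$ in $\cA'$. This is a homomorphism. It
preserves types by (U), since counterparts other than the roots of the
copies of $h$ have the same unraveling. Thus the pattern occurs in
$(\cA',\tp_{\cA'},\ba)$.
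\end{proof}

An instance of the problem $\PS_k$ is a tuple $G=(V,E,V_0,t)$ with
$E\subseteq V^{k+1}$, $V_0\subseteq V$ and $t\in V$. A node $v$ is
\emph{accessible} if $v\in V_0$ or there is a tuple
$(u_1,\dots,u_k,v)\in E$ in which all $u_i$ are accessible. The question
is whether $t$ is accessible. Thus $\PS_1$ is directed reachability and
$\PS_2$ is path system accessibility, which are complete under FO
reductions for \NL{} and \PT, respectively~\cite{Imm99}. We may assume
that $V$ has an order in which $u_1,\dots,u_k$ precede $v$ for all tuples
in $E$. To achieve this, take $|V|$ layers of copies of $V$ and $V_0$,
let tuples lead from each layer to the next, and put the target in the
last layer.

\begin{lemma}\label{lem:hard}
If $Q$ has a $k$-repetition, then $\PS_k$ is FO-reducible to $\eval(Q)$.
\end{lemma}
\begin{proof}
Take $\cC,\ba,\zero,\one,h,\gamma$ from Lemma~\ref{lem:gate}, and let
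$\Gamma$ be $\gamma$ with a copy of $h$ attached at each hole. Given $G$,
we use the nodes in $V$ as individuals and let $\cA_G$ consist of
\begin{itemize}
\item a copy of $\one$ with port $v$, for each $v\in V_0$;
\item a copy of $\Gamma$ with root $v$ and holes $u_1,\dots,u_k$, for
  each $(u_1,\dots,u_k,v)\in E$;
\item $\cC$, with a copy of $h$ attached at its port, whose hole is $t$.
\end{itemize}
The copies share no other individuals. Since tuples are replaced by fixed
ABoxes, this is an FO reduction. We show that $\cA_G\models Q(\ba)$ iff
$t$ is accessible.

Define a piece $\cS_v$ for each node $v$ by recursion along the order of
$V$. It is the union, glued at the port, of a copy of $\one$ if
$v\in V_0$ and of a copy of $\Gamma[\cS_{u_1},\dots,\cS_{u_k}]$ for each
$(u_1,\dots,u_k,v)\in E$. By induction along the same order,
\begin{equation}\tag{$*$}
\cS_v\preceq\one\text{ for all }v,\qquad
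\one\preceq\cS_v\text{ if $v$ is accessible},\qquad
\cS_v\preceq\zero\text{ otherwise.}
\end{equation}
Indeed, by monotonicity and Points~3 and~4 of Lemma~\ref{lem:gate}, each
member of the union is $\preceq\one$. If $v$ is accessible, then some
member is $\equiv\one$. If it is not, then each member comes from a tuple
with an inaccessible $u_i$ and so is $\preceq\zero$. Now apply (P2)
and~(P3).

We next remove the sharing from $\cA_G$, treating the nodes in increasing
order. When the turn of $v$ comes, the part below $v$ is a copy of
$\cS_v$ that meets the rest only in $v$. Apart from that, $v$ occurs only
as the hole of copies of $h$. If there are such copies, we give each its
own copy of $\cS_v$. By Lemma~\ref{lem:share}, this does not affect
whether $\ba$ is an answer. If there are none, then $\cS_v$ is
disconnected from the rest and we leave it in place. We end with the
disjoint union $\cA^*$ of $\cC[h[\cS_t]]$ and some of the $\cS_v$.

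If $t$ is accessible, then $\one\preceq h[\cS_t]$ by $(*)$ and Point~3,
so $\cA^*\models Q(\ba)$ by Point~1. If $t$ is not accessible, then
$h[\cS_t]\preceq\zero$. Suppose that $\cA^*\models Q(\ba)$ nevertheless.
By $(*)$, the answer survives when we replace $h[\cS_t]$ with $\zero$ and
each disconnected $\cS_v$ with $\one$. By Point~2, the resulting ABox has
a homomorphism to $\cC[\zero]$ that fixes $\ba$. This contradicts
Point~1.
\end{proof}

The case $k=1$ completes the proof of Theorem~\ref{thm:ac0}.

\section{\NL{} versus \PT}\label{sec:nl}

The second dichotomy reads as follows.

\begin{theorem}\label{thm:nl}
Consider the following conditions:
\begin{enumerate}[(i)]
\item $Q$ has bounded pathwidth;
\item $Q$ is rewritable into linear Datalog;
\item $\eval(Q)$ is in \NL.
\end{enumerate}
Conditions (i) and (ii) are equivalent and imply (iii). If they fail,
then $\eval(Q)$ is \PT-hard under FO reductions. In particular, all three
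are equivalent unless $\NL=\PT$.
\end{theorem}

The implication (ii)$\Rightarrow$(iii) is standard. We prove hardness in
Section~\ref{sec:phard} and the equivalence of (i) and (ii) in
Section~\ref{sec:datalog}.

\subsection{Unbounded Pathwidth Implies \PT-hardness}\label{sec:phard}

In view of Lemma~\ref{lem:hard}, it is enough to find a $2$-repetition.
Recall that $L$ is the number of colors.

\begin{lemma}\label{lem:pw}
If $Q$ has no $2$-repetition, then all minimal witnesses, and hence $Q$,
have pathwidth at most $L+|q|$.
\end{lemma}
\begin{proof}
Let $(\cW,\ba)\in\cM_Q$. For a non-core individual $b$, let $\ell(b)$ be
the number of colors that occur at $b$ or below it. We show by induction
that the subtree at $b$ has a path decomposition with bags of size at
most $\ell(b)+1$ and with $b$ in the last bag.

For a leaf, take the bag $\{b\}$. Otherwise let $c_1,\dots,c_m$ be the
children of $b$. As there is no $2$-repetition, the color of $b$ occurs
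in the subtree of at most one child. We may thus assume that
$\ell(c_1)\le\ell(b)$ and $\ell(c_i)<\ell(b)$ for $i>1$. Take the
decomposition for $c_1$, then the bag $\{c_1,b\}$, and then the
decompositions for $c_2,\dots,c_m$ with $b$ added to each bag.

To decompose $\cW$, start with an empty bag, append the decompositions
for all non-core children of core individuals, and add the core to each
bag. The bound for $Q$ follows by Lemma~\ref{lem:witness}.
\end{proof}

\subsection{Bounded Pathwidth and Linear Datalog Rewritability}
\label{sec:datalog}

A linear program can guess an ABox of small pathwidth bag by bag and map
it into the data. Of the part guessed so far, it has to remember only the
class and the images of the ports.

\begin{lemma}\label{lem:datalog}
$Q$ has bounded pathwidth iff it is rewritable into linear Datalog. If
$Q$ has pathwidth at most $k$ and $m$ answer variables, then there is a
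linear rewriting of width at most $k+m$.
\end{lemma}
\begin{proof}
``$\Rightarrow$''. Consider pieces with at most $k+m$ ports. For each
class of such pieces, introduce an IDB relation whose arity is the number
of ports, and write $R_{\cS,\bb}$ for the relation that belongs to the
class of $(\cS,\bb)$. Reading individual names as variables, let $\Pi$
consist of all rules
\begin{align*}
R_{\emptyset,()}&\leftarrow\top(x),\\
R_{\cS\cup\cD,\bc}(\bc)&\leftarrow R_{\cS,\bb}(\bb)\wedge\cD\wedge
  \textstyle\bigwedge_{c\in\bc}\top(c),\\
\goal(\ba)&\leftarrow R_{\cS,\bb}(\bb).
\end{align*}
In the second line, $\cD$ is an ABox with at most $k+1$ individuals, and
neither $\cD$ nor $\bc$ contains an inner individual of $\cS$. In the
third line, the entries of $\ba$ are among $\bb$ and $\cS\models Q(\ba)$.
By Lemma~\ref{lem:finite}, there are finitely many rules up to the
renaming of variables.

For soundness, we claim that if $\Pi$ derives $R_{\cS,\bb}(\mathbf d)$ on
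$\cA$, then there are a piece $(\cS',\bb)\equiv(\cS,\bb)$ and a map that
sends $\bb$ to $\mathbf d$ and is a homomorphism from $\cS'$ to $\cA$.
This is clear for the first rule. For the second, take such an $\cS'$ for
the IDB atom in the body, with fresh inner individuals. Its map combines
with the assignment of the rule's variables into a homomorphism
$\cS'\cup\cD\to\cA$, and $(\cS'\cup\cD,\bc)\equiv(\cS\cup\cD,\bc)$ by
(P1). This proves the claim. When a goal rule is applied, $\cS'\equiv\cS$
gives $\cS'\models Q(\ba)$, so the image of $\ba$ is an answer to $Q$ on
$\cA$.

For completeness, let $\cA\models Q(\ba)$. Choose $\cA'\models Q(\ba)$
with a homomorphism $\varphi$ to $\cA$ that fixes $\ba$ and with a path
decomposition $B_1,\dots,B_\ell$ whose bags have size at most $k+1$. We
may assume that consecutive bags differ, so that they share at most $k$
individuals. Put $B_{\ell+1}=\emptyset$. Let $\cD_i$ be the restriction
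of $\cA'$ to $B_i$, let $\cS_i=\cD_1\cup\dots\cup\cD_i$, and let $\bb_i$
list the individuals in $\ba$ and in $B_i\cap B_{i+1}$. No inner
individual of $(\cS_i,\bb_i)$ occurs in $\cD_{i+1}$ or in $\bb_{i+1}$.
Hence $\Pi$ derives $R_{\cS_i,\bb_i}(\varphi(\bb_i))$ for
$i=1,\dots,\ell$ in turn. Since $\cS_\ell=\cA'$, it then derives
$\goal(\ba)$.

``$\Leftarrow$''. This is the usual unfolding argument~\cite{Dal05}. Let
$\Pi$ be a linear rewriting without $\top$-atoms and with at most $d$
variables per rule, and let $\cA\models Q(\ba)$. A derivation of
$\goal(\ba)$ is a sequence $\rho_1,\dots,\rho_\ell$ of instantiated rules
in which the head of $\rho_i$ is the IDB atom in the body of
$\rho_{i+1}$. Split each individual into copies, one for each maximal
interval of indices $i$ such that it occurs in $\rho_i$. Let the copies
in $\rho_\ell$ keep their names. The result is still a derivation of
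$\goal(\ba)$, now on the ABox $\cA'$ formed by its non-IDB atoms. So
$\cA'\models Q(\ba)$. Undoing the splitting is a homomorphism to $\cA$,
and the rule instances give a path decomposition of $\cA'$ with bags of
size at most $d$.
\end{proof}

This proves Theorem~\ref{thm:nl}. Theorem~\ref{thm:main} follows from
Theorems~\ref{thm:ac0} and~\ref{thm:nl} and the \PT{} upper bound after
Lemma~\ref{lem:pattern}. Its cases are exclusive because bounded depth
makes $\cM_Q$ finite and thus implies bounded pathwidth.

\begin{remark}
The converse of Lemma~\ref{lem:pw} is not needed above, but it also holds
without any assumption from complexity theory. Raz and
McKenzie~\cite{RM99} proved that, for some $\varepsilon>0$, monotone
circuits of fan-in two for $\PS_2$ (their function GEN) need depth
$\Omega(|V|^\varepsilon)$. In our reduction, the presence of an assertion
in $\cA_G$ is a constant or a disjunction of input bits. A linear Datalog
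program is a reachability problem in a graph of polynomial size whose
edges are monotone conditions on the data, so it has monotone circuits of
depth $O(\log^2|V|)$ on these ABoxes. A $2$-repetition therefore excludes
a linear rewriting. It follows that $Q$ has bounded pathwidth iff its
minimal witnesses do, iff it has no $2$-repetition.
\end{remark}

\section{Conclusion}

The complexity of an OMQ from $(\EL,\mathrm{UCQ})$ is governed by how a
color can reappear below itself in a minimal witness. If it never does,
the OMQ is in \AC. If it does, but never in two incomparable positions,
the OMQ is \NL-complete. Otherwise it is \PT-complete. We made no attempt
to bound the number of colors well, and for the optimal complexity of
deciding which case holds we refer to~\cite{LS19}.

Among the lemmas on gadgets, it is Lemma~\ref{lem:share} that depends on
the absence of inverse roles, through the fact that the type of an
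individual is determined by what lies below it. With inverse roles,
information can pass from one user of a shared piece to another. As
explained in~\cite{LS19}, a classification in that setting amounts to one
for the CSPs with tree obstructions. Sufficient conditions for evaluation
in \NL{} in the presence of inverse roles have recently been given
in~\cite{ABO26,CGM26}. It would be interesting to know whether a variant
of the preorder leads to an exact condition.

\end{document}
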